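\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\ex}{\mathrm e}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\newcommand{\stw}{\stackrel{w}{\rightarrow}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Fb}{\overline F}

\begin{document}
\title[A short proof of the Gaussian CLT with infinite variance]
{A short proof of the Gaussian central limit theorem for stationary time series with infinite variance}
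\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stationary time series which are regularly varying with index $2$ and have infinite variance. Matsui and Mikosch derived the Gaussian central limit theorem for several classes of such series by means of blocking and precise large deviations. We give a short proof which needs neither. For $m$-dependent sequences and solutions to affine stochastic recurrence equations, the Cauchy--Schwarz inequality shows that each new summand multiplies the characteristic function of the sum by an almost constant factor. Linear processes and stochastic volatility models are reduced directly to the iid case. For recurrence equations no strong mixing assumption is required, and we correct the asymptotic variance in the Kesten--Goldie case.
\end{abstract}
\maketitle

{\small\noindent{\em MSC2020 subject classifications:} Primary 60F05; Secondary 60E10, 60G10, 60G70.}

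\section{Introduction}
\subsection{The borderline case for iid sequences}
Let $(X_t)_{t\in\Z}$ be a real-valued strictly stationary sequence with generic element $X$, and put $S_0=0$, $S_n=X_1+\cdots+X_n$. We are concerned with the situation when
\begin{equation}\label{eq:rv}
\Fb(x):=\P(|X|>x)=\frac{L(x)}{x^2}\,,\qquad
\lim_{x\to\infty}\frac{\P(\pm X>x)}{\Fb(x)}=p_\pm\,,\qquad \var(X)=\infty\,,
\end{equation}
for a slowly varying function $L$. As normalization we admit any positive sequence $(a_n)$ with
\begin{equation}\label{eq:an}
n\,\E\big[(X/a_n)^2\wedge1\big]
=n\,\Fb(a_n)+\frac n{a_n^2}\,\E\big[X^2\,\1(|X|\le a_n)\big]\to1\,,\qquad n\to\infty\,.
\end{equation}
This forces $a_n/\sqrt n\to\infty$. If the $X_t$ are iid and centered, then $S_n/a_n\std N(0,1)$; see \citet{feller}, Section XVII.5. The reason is that every summand contributes the factor $1-u^2/(2n)+o(1/n)$ to the characteristic function of $S_n/a_n$. We will carry this argument over to dependent sequences.

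\subsection{Earlier work and goals of the paper}
Following \citet{bs}, a stationary sequence is called {\em regularly varying with index $2$} if for every $h\ge0$,
\begin{equation}\label{eq:theta}
\P\big(x^{-1}(X_t)_{|t|\le h}\in\cdot\ \big|\ |X_0|>x\big)\stw
\P\big(Y\,(\Theta_t)_{|t|\le h}\in\cdot\big)\,,\qquad x\to\infty\,.
\end{equation}
Here $\P(Y>y)=y^{-2}$ for $y\ge1$, and the {\em spectral tail process} $\Theta=(\Theta_t)$ is independent of $Y$ and satisfies $|\Theta_0|=1$.

The main result of \citet{mm} is the Gaussian limit of $(S_n-n\,\E[X])/a_n$ for five classes of such sequences: $m$-dependent sequences, linear processes, stochastic volatility models, and solutions to affine stochastic recurrence equations of Kesten--Goldie and of Grincevi\v cius--Grey type. These are their Propositions 3.2, 3.4, 3.6, 3.9 and 3.18; we always refer to the arXiv version. They pass to independent blocks of growing length and check the classical conditions for triangular arrays. For this they rely on three precise large deviation theorems, due to \citet{mw16}, \citet{bdmz} and \citet{km}.

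Some cases have been reached by other methods. In the Kesten--Goldie case the theorem is contained in \citet{gl} and \citet{bdg}, who use the spectral perturbation theory of Fourier operators. \citet{bradley} obtained a Gaussian limit for a class of $\rho$-mixing sequences with infinite variance. Martingale techniques were applied by \citet{ps} to linear processes and by \citet{js} to GARCH$(1,1)$ processes.

Our goal is an elementary proof for all five classes, under the same or weaker assumptions. One statement has to be changed: in the Kesten--Goldie case the variance given by \citet{mm} contains a superfluous factor; see Remark~\ref{rem:const}. The idea is as follows. Write $\varphi_k=\E[\ex^{iuS_k/a_n}]$. For a large but fixed $m$ we show that, uniformly for $2m\le k\le n$,
\[
\varphi_{k+1}-\varphi_k\approx(\varphi_{m+1}-\varphi_m)\,\varphi_k\,,
\]
where the error is a small multiple of $1/n$. The coefficient in this recursion involves only $m+1$ variables, so it can be read off from \eqref{eq:theta}. The tail of a sum of growing length is never needed, and no limit theorem for arrays, martingales or operators is applied. Apart from textbook facts, such as Karamata's theorem and the ergodic theorem, we quote only the marginal tails of the models and the time-change formula for $\Theta$. The latter serves to rewrite one variance.

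The closest precursor of the argument is the proof of the stable limit theorem for tail indices below $2$ in \citet{bjmw}, which builds on \citet{jk} and \citet{j93,j97}. From there we take the idea that $\varphi_{m+1}-\varphi_m$ determines the limit. \citet{bjmw} compare such increments within a block of length $o(n)$, where $\varphi_k\approx1$, under an anti-clustering condition, and they join the blocks by a separate mixing condition. Keeping the factor $\varphi_k$ allows us to continue up to $k=n$. Recursions and expansions for the characteristic functions of dependent sums go back at least to \citet{tikhomirov} and \citet{heinrich}.

Section~\ref{sec:prelim} contains two lemmas on tails and the recursion. The five classes are treated in Section~\ref{sec:examples}. In the appendix we check the correction of the variance by a second argument.

\section{Preliminaries and a general central limit theorem}\label{sec:prelim}
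In this section $X$ satisfies \eqref{eq:rv} and $(a_n)$ satisfies \eqref{eq:an}. We write $\|\cdot\|_p$ for the $L^p$-norm and $c$ for positive constants which may change from line to line. Put
$H(x)=\E[X^2\wedge x^2]=2\int_0^xy\,\Fb(y)\,dy$. By Karamata's theorem (\citealp{bgt}, Section 1.5.6), as $x\to\infty$,
\begin{equation}\label{eq:karamata}
\frac1{x^3}\int_0^xy^2\,\Fb(y)\,dy\sim\frac1x\int_x^\infty\Fb(y)\,dy\sim\Fb(x)=o\big(H(x)/x^2\big)\,.
\end{equation}
In particular, $n\,\Fb(a_n)\to0$. The first lemma is the classical calculation behind the iid case.

\begin{lemma}\label{lem:f}
Let $W$ be a random variable with $\P(|W|>x)/\Fb(x)\to b\in[0,\infty)$. Let $f:\R\to\mathbb C$ be measurable with $|f(y)|\le c\,|y|$ for all $y$ and $f(y)=\gamma\,y^2+O(|y|^3)$ as $y\to0$. Then
\[
n\,\E[f(W/a_n)]\to\gamma\,b\,,\qquad n\to\infty\,.
\]
In particular, if $\E[W]=0$, then $n\,(\E[\ex^{iuW/a_n}]-1)\to-b\,u^2/2$ for $u\in\R$.
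\end{lemma}
\begin{proof}
Since $H(x)\to\infty$, integration of the tails gives $\E[W^2\wedge x^2]/H(x)\to b$. Hence $n\,\E[(W/a_n)^2\wedge1]\to b$. Moreover, $|f(y)-\gamma\,(y^2\wedge1)|\le c\,(|y|^3\wedge|y|)$ and $\P(|W|>y)\le c\,\Fb(y)$ for all $y$. By \eqref{eq:karamata},
\begin{align*}
\E\big[|W/a_n|^3\wedge|W/a_n|\big]
&=\frac3{a_n^3}\int_0^{a_n}y^2\,\P(|W|>y)\,dy+\frac1{a_n}\int_{a_n}^\infty\P(|W|>y)\,dy\\
&=O\big(\Fb(a_n)\big)=o(1/n)\,.
\end{align*}
For the last statement take $f(y)=\ex^{iuy}-1-iuy$.
\end{proof}

The second lemma concerns sums of fixed length. Identities of this kind are due to \citet{mw14}; we include a proof.

\begin{lemma}\label{lem:b}
Assume \eqref{eq:theta}. Then $\E[\Theta_t^2]\le1$ for $t\ge0$, the limits $b_m=\lim_{x\to\infty}\P(|S_m|>x)/\Fb(x)$ exist and are finite, and
\[
v_m:=b_{m+1}-b_m=1+2\sum_{t=1}^m\E[\Theta_0\Theta_t]\,,\qquad m\ge0\,.
\]
\end{lemma}
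\begin{proof}
For $\vep\in(0,1)$ and a finite set $I$ of non-negative integers, \eqref{eq:theta} yields
\begin{equation}\label{eq:I}
\frac{\P\big(|\sum_{t\in I}X_t|>x\,,\,|X_0|>\vep x\big)}{\Fb(x)}
\to\vep^{-2}\,\P\Big(\vep\,Y\Big|\sum_{t\in I}\Theta_t\Big|>1\Big)
=\E\Big[\Big(\sum_{t\in I}\Theta_t\Big)^2\wedge\vep^{-2}\Big]\,.
\end{equation}
For $I=\{t\}$ the left-hand side is at most $1$, so $\E[\Theta_t^2]\le1$.

We proceed by induction, starting from $b_0=0$. Suppose that $b_m$ exists. By stationarity, $S_{m+1}$ has the law of $X_0+S_m$. On $\{|X_0|\le\vep x\}$ the events $\{|X_0+S_m|>x\}$ and $\{|S_m|>x\}$ can differ only if $(1-\vep)x<|S_m|\le(1+\vep)x$. The probability of this, divided by $\Fb(x)$, tends to $b_m\,((1-\vep)^{-2}-(1+\vep)^{-2})$. On $\{|X_0|>\vep x\}$ we apply \eqref{eq:I} to both events. Letting $x\to\infty$ and then $\vep\downarrow0$, we see that $b_{m+1}$ exists and
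\[
b_{m+1}-b_m=\E\big[(\Theta_0+\cdots+\Theta_m)^2\big]-\E\big[(\Theta_1+\cdots+\Theta_m)^2\big]\,.
\]
It remains to expand the first square and to use $\Theta_0^2=1$.
\end{proof}

We measure dependence by the influence of the remote past on the characteristic function of a sum. With $\F_j=\sigma(X_t,\,t\le j)$, put
\[
d_{n,m}(u)=\max_{0\le k\le n}\big\|\E[\ex^{iuS_k/a_n}\mid\F_{-m}]-\E[\ex^{iuS_k/a_n}]\big\|_2\,.
\]
Our condition is that for every $u\in\R$,
\begin{equation}\label{eq:mix}
\delta_m(u):=\limsup_{n\to\infty}\sqrt n\,d_{n,m}(u)\to0\,,\qquad m\to\infty\,.
\end{equation}

\begin{theorem}\label{thm:main}
Let the stationary sequence $(X_t)$ satisfy \eqref{eq:rv}, \eqref{eq:theta} and \eqref{eq:mix}. Then the series below converges, and
\[
\frac{S_n-n\,\E[X]}{a_n}\std N(0,\sigma^2)\,,\qquad
\sigma^2=1+2\sum_{t=1}^\infty\E[\Theta_0\Theta_t]\in[0,\infty)\,.
\]
\end{theorem}

\subsection*{Some comments}
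\begin{enumerate}
\item The variance has the same form as in the finite variance case, with $\E[\Theta_0\Theta_t]$ in the role of the autocorrelation. We interpret $N(0,0)$ as the point mass at zero.
\item Lemma~\ref{lem:b} and Theorem~\ref{thm:main} use \eqref{eq:theta} only for the coordinates $t\ge0$.
\item Condition \eqref{eq:mix} differs from the block condition of \citet{mm}, and we claim only that it is sufficient. Conditional characteristic functions are also the tool of \citet{ejv}, who study stable limits for Markov chains.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subtracting a constant from the $X_t$ changes neither $\Theta$, nor $d_{n,m}$, nor the asymptotic behavior of $\Fb$. By Lemma~\ref{lem:f} it also preserves \eqref{eq:an}. So let $\E[X]=0$. Fix $u\ne0$ and $m\ge1$ with $\delta_m=\delta_m(u)<\infty$. Suppressing $n$ in the notation, we write
\[
\varphi_k=\E[\ex^{iuS_k/a_n}]\,,\qquad\xi_t=\ex^{iuX_t/a_n}-1\,,\qquad\eta=\ex^{iuS_m/a_n}-1\,.
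\]
By Lemmas~\ref{lem:f} and~\ref{lem:b}, for every fixed $k$, as $n\to\infty$,
\begin{equation}\label{eq:fixed}
\varphi_k\to1\,,\qquad n\,(\varphi_{k+1}-\varphi_k)\to-v_k\,u^2/2\,.
\end{equation}
Lemma~\ref{lem:f} with $f(y)=|\ex^{iuy}-1|^p$, $p=2,4$, gives $n\,\|\xi_0\|_2^2\to u^2$ and $n\,\|\xi_0\|_4^4\to0$. Since $|\eta|\le|\xi_1|+\cdots+|\xi_m|$, we have $\|\eta\|_2\le m\,\|\xi_0\|_2$ and $\|\xi_0\,\eta\|_2\le m\,\|\xi_0\|_4^2$. Thus
\begin{equation}\label{eq:norms}
\|\xi_0\|_2\sim|u|\,n^{-1/2}\,,\qquad\|\eta\|_2=O(n^{-1/2})\,,\qquad\|\xi_0\,\eta\|_2=o(n^{-1/2})\,.
\end{equation}

\noindent{\em The recursion.} Let $2m\le k\le n$ and $R_j=\ex^{iu(S_k-S_j)/a_n}$. For complex variables we write $\cov(U,V)=\E[UV]-\E[U]\,\E[V]$. By stationarity,
\[
\varphi_{k+1}-\varphi_k=\E[\xi_0\,(1+\eta)\,R_m]\,,\qquad
\varphi_{m+1}-\varphi_m=\E[\xi_0\,(1+\eta)]\,,\qquad\varphi_k=\E[R_0]\,.
\]
Therefore
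\begin{align*}
\varphi_{k+1}-\varphi_k-(\varphi_{m+1}-\varphi_m)\,\varphi_k
&=\cov(\xi_0,R_m)+\cov(\xi_0\,\eta,R_{2m})\\
&\quad+\cov(\xi_0\,\eta,R_m-R_{2m})+(\varphi_{m+1}-\varphi_m)\,\E[R_m-R_0]\\
&=:I_1+I_2+I_3+I_4\,.
\end{align*}
We condition on $\F_0$ in $I_1$ and on $\F_m$ in $I_2$. Stationarity and the Cauchy--Schwarz inequality give
\[
|I_1|\le\|\xi_0\|_2\,d_{n,m}(u)\,,\qquad|I_2|\le\|\xi_0\,\eta\|_2\,d_{n,m}(u)\,.
\]
Both $|R_m-R_{2m}|$ and $|R_m-R_0|$ have the law of $|\eta|$, so
\[
|I_3|\le\|\xi_0\,\eta\|_2\,\|\eta\|_2\,,\qquad|I_4|\le|\varphi_{m+1}-\varphi_m|\,\|\eta\|_2\,.
\]
These four bounds do not depend on $k$, and by \eqref{eq:fixed} and \eqref{eq:norms} the last three are $o(1/n)$. Hence
\begin{equation}\label{eq:rec}
\limsup_{n\to\infty}\ \max_{2m\le k\le n}
\Big|n\,(\varphi_{k+1}-\varphi_k)+\frac{u^2}2\,v_m\,\varphi_k\Big|\le|u|\,\delta_m\,.
\end{equation}

\noindent{\em Solving the recursion.} For fixed $k\ge2m$, relations \eqref{eq:fixed} and \eqref{eq:rec} imply $u^2\,|v_k-v_m|/2\le|u|\,\delta_m$. By \eqref{eq:mix}, $(v_k)$ is a Cauchy sequence. Its limit is $\sigma^2$, which also equals the Ces\`aro limit $\lim_kb_k/k\ge0$. It follows that \eqref{eq:rec} holds with $\sigma^2$ in place of $v_m$ if the right-hand side is doubled. Put $q=1-u^2\sigma^2/(2n)$, which lies in $[0,1]$ for large $n$. Then
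\[
|\varphi_n-q^{n-2m}\varphi_{2m}|\le\sum_{k=2m}^{n-1}|\varphi_{k+1}-q\,\varphi_k|\le2\,|u|\,\delta_m+o(1)\,,\qquad n\to\infty\,,
\]
while $q^{n-2m}\varphi_{2m}\to\ex^{-u^2\sigma^2/2}$. Letting $m\to\infty$, we obtain $\varphi_n\to\ex^{-u^2\sigma^2/2}$.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{The $m$-dependent case}
Let $(X_t)$ be stationary and $m$-dependent, and assume \eqref{eq:rv} and \eqref{eq:theta}. For $|t|>m$ the variable $X_t$ is independent of $X_0$, hence $\Theta_t=0$.

\begin{proposition}\label{prop:mdep}
Under these conditions $(S_n-n\,\E[X])/a_n\std N(0,\sigma^2)$, where
\[
\sigma^2=1+2\sum_{t=1}^m\E[\Theta_0\Theta_t]
=\E\Big[\Big(\sum_{t=0}^m\Theta_t\Big)^2\,\1(\Theta_{-m}=\cdots=\Theta_{-1}=0)\Big]\,.
\]
\end{proposition}
\begin{remark}
The second expression is the one given by \citet{mm}. The first does not require the backward spectral tail process.
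\end{remark}
\begin{proof}
The sums $S_k$ are independent of $\F_{-m}$. Thus $d_{n,j}=0$ for $j\ge m$, and Theorem~\ref{thm:main} yields the limit with the first expression for $\sigma^2$.

To convert it we use the time-change formula of \citet{bs}, Theorem~3.1; see also \citet{ks}, Chapter 5. It states that for measurable $G\ge0$ and $j\in\Z$,
\[
\E\big[|\Theta_j|^2\,G(\Theta/|\Theta_j|)\,\1(\Theta_j\ne0)\big]
=\E\big[G\big((\Theta_{t-j})_{t\in\Z}\big)\,\1(\Theta_{-j}\ne0)\big]\,.
\]
For $0\le j\le m$ we apply it to the positive and negative parts of
\[
G_j(\theta)=\theta_j\,(\theta_j+2\,\theta_{j+1}+\cdots+2\,\theta_{j+m})\,\1(\theta_{-m}=\cdots=\theta_{-1}=0)\,.
\]
This function is homogeneous of degree $2$ and vanishes if $\theta_j=0$, and $G_j(\Theta)$ is integrable by Lemma~\ref{lem:b}. With $J=\max\{j:\Theta_{-j}\ne0\}\in\{0,\ldots,m\}$ we obtain
\[
\E[G_j(\Theta)]=\E\Big[\Big(1+2\sum_{t=1}^m\Theta_0\Theta_t\Big)\,\1(J=j)\Big]\,.
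\]
Summation over $j=0,\ldots,m$ gives the second expression for $\sigma^2$ on the left and the first one on the right.
\end{proof}

\subsection{Linear processes}
In this and the next subsection, $(Z_t)$ is an iid centered sequence whose generic element $Z$ satisfies \eqref{eq:rv}, and $(a_n^Z)$ is any sequence satisfying \eqref{eq:an} for $Z$. Put $T_n=Z_1+\cdots+Z_n$. Lemma~\ref{lem:f} gives $T_n/a_n^Z\std N(0,1)$. In the spirit of \citet{phillips}, we compare $S_n$ with a multiple of $T_n$.

\begin{proposition}\label{prop:lin}
Let $X_t=\sum_{j\in\Z}\psi_j\,Z_{t-j}$ with $0<\sum_j|\psi_j|<\infty$. Write $\Psi=\sum_j\psi_j$ and $\|\psi\|_2^2=\sum_j\psi_j^2$. Then
\[
S_n/a_n^Z\std N(0,\Psi^2)\qquad\mbox{and}\qquad S_n/a_n\std N\big(0,\Psi^2/\|\psi\|_2^2\big)\,.
\]
\end{proposition}
\begin{proof}
We split each $Z_t$ at the level $a_n^Z$ and center both parts. By Lemma~\ref{lem:f},
\[
\E\big[|T_n|/a_n^Z\big]\le\big(n\,\E[(Z/a_n^Z)^2\,\1(|Z|\le a_n^Z)]\big)^{1/2}
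+2\,n\,\E\big[|Z/a_n^Z|\,\1(|Z|>a_n^Z)\big]\to1\,.
\]
Now
\[
\E\big[|S_n-\Psi\,T_n|/a_n^Z\big]\le\sum_{j\in\Z}|\psi_j|\ \E\Big[\Big|\sum_{t=1}^n(Z_{t-j}-Z_t)\Big|\Big/a_n^Z\Big]\,.
\]
The $j$th expectation is at most $2\,\E[|T_n|]/a_n^Z\le c$. After cancellation it is also at most $2\,|j|\,\E[|Z|]/a_n^Z\to0$. By dominated convergence the series tends to zero, which proves the first statement.

The marginal tail satisfies \eqref{eq:rv} with $\P(|X|>x)\sim\|\psi\|_2^2\,\P(|Z|>x)$; see \citet{ms}, Lemma A.3. Lemma~\ref{lem:f} with $W=Z$ and $f(y)=(\|\psi\|_2\,y)^2\wedge1$ shows that $a_n/\|\psi\|_2$ is an admissible choice of $a_n^Z$. This gives the second statement.
\end{proof}

\subsection{Stochastic volatility models}
Here the standard device of conditioning on the volatility is enough.

\begin{proposition}\label{prop:sv}
Let $X_t=\sigma_t\,Z_t$, where $(\sigma_t)$ is a positive stationary ergodic sequence, independent of $(Z_t)$, with $\E[\sigma_0^2]<\infty$. Then $S_n/a_n^Z\std N(0,\E[\sigma_0^2])$.
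\end{proposition}
\begin{remark}
\citet{mm} consider $m$-dependent volatilities and the case $\log\sigma_t=\sum_{j\ge0}\psi_j\,N_{t-j}$ with iid standard normal $N_t$ and $\sum_j\psi_j^2<\infty$. Both are ergodic, and in the second case $\E[\sigma_0^2]=\exp(2\sum_j\psi_j^2)$.
\end{remark}
\begin{proof}
Put $g_n(v)=n\,\big|\E[\ex^{ivZ/a_n^Z}]-\ex^{-v^2/(2n)}\big|$. By Lemma~\ref{lem:f}, $g_n(v)\to0$ for every $v$. Since $|\ex^{ivy}-1-ivy|\le(1+v^2)\,(y^2\wedge|y|)$, the same lemma gives $g_n(v)\le c\,(1+v^2)$ for all $n$ and $v$. We condition on $(\sigma_t)$ and compare two products factor by factor:
\[
\Big|\E\big[\ex^{iuS_n/a_n^Z}\big]-\E\Big[\exp\Big(-\frac{u^2}{2n}\sum_{t=1}^n\sigma_t^2\Big)\Big]\Big|\le\E[g_n(u\,\sigma_0)]\,.
\]
The right-hand side tends to zero by dominated convergence, and $n^{-1}\sum_{t=1}^n\sigma_t^2\to\E[\sigma_0^2]$ a.s.\ by the ergodic theorem.
\end{proof}

\subsection{Affine stochastic recurrence equations}
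Let $(A_t,B_t)$, $t\in\Z$, be iid $\R^2$-valued with generic element $(A,B)$, and assume $\rho:=\E[|A|]<1$ and $\E[|B|]<\infty$. The equation
\begin{equation}\label{eq:sre}
X_t=A_t\,X_{t-1}+B_t\,,\qquad t\in\Z\,,
\end{equation}
has the unique stationary solution $X_t=\sum_{j\le t}B_j\,A_{j+1}\cdots A_t$, where the series converges in $L^1$. For our argument it is irrelevant what causes the heavy tail of $X$.

\begin{proposition}\label{prop:sre}
If $X$ satisfies \eqref{eq:rv}, then
\begin{equation}\label{eq:sreclt}
\frac{S_n-n\,\E[X]}{a_n}\std N\Big(0,\frac{1+\E[A]}{1-\E[A]}\Big)\,,\qquad
\mbox{where }\ \E[X]=\frac{\E[B]}{1-\E[A]}\,.
\end{equation}
\end{proposition}
\begin{proof}
Iteration of \eqref{eq:sre} gives
\begin{equation}\label{eq:iterate}
X_t=A_{s+1}\cdots A_t\,X_s+V_{s,t}\,,\qquad t>s\,,
\end{equation}
where $V_{s,t}$ is a function of $(A_j,B_j)_{j>s}$, and these pairs are independent of $\F_s$. Take $s=0$ and condition on $|X_0|>x$. Then $X_0/x\std Y\,\Theta_0$ by \eqref{eq:rv}, and $V_{0,t}/x\to0$ in probability. Thus \eqref{eq:theta} holds for the coordinates $t\ge0$ with $\Theta_t=\Theta_0\,A_1\cdots A_t$, and $\E[\Theta_0\Theta_t]=(\E[A])^t$.

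Next take $s=-m$ and sum over $t=1,\ldots,k$. We obtain $S_k=U\,X_{-m}+V$, where $(U,V)$ is independent of $\F_{-m}$ and $\E[|U|]\le r_m:=\rho^{m+1}/(1-\rho)$. Hence $\E[\ex^{iuS_k/a_n}\mid\F_{-m}]=g(X_{-m})$ with
\[
g(x)=\E\big[\ex^{iu(Ux+V)/a_n}\big]\,,\qquad|g(x)-g(0)|\le2\wedge|u\,r_m\,x/a_n|\,.
\]
The mean is the best constant approximation in $L^2$. Therefore, by Lemma~\ref{lem:f},
\[
n\,d_{n,m}(u)^2\le n\,\E\big[4\wedge(u\,r_m\,X/a_n)^2\big]\to u^2\,r_m^2\,,\qquad n\to\infty\,.
\]
Since $r_m\to0$, condition \eqref{eq:mix} holds. Theorem~\ref{thm:main} applies with $\sigma^2=1+2\sum_{t\ge1}(\E[A])^t$.
\end{proof}

\subsection{The Kesten--Goldie and Grincevi\v cius--Grey cases}
It remains to insert the two classical results on the marginal tail of the solution to \eqref{eq:sre}; both are presented in Section 2.4 of \citet{bdm}.

\smallskip\noindent
{\bf 1.} {\em The Kesten--Goldie case.} Assume $A\ge0$, $\E[A^2]=1$, $m_2:=\E[A^2\log A]<\infty$ and $\E[B^2]<\infty$. Assume also that $\log A$ given $A>0$ is non-arithmetic and that $\P(Ax+B=x)<1$ for all $x$. Then $x^2\,\P(\pm X>x)\to c_\pm$ with $c_\infty:=c_++c_-\in(0,\infty)$; see \citet{kesten} and \citet{goldie}, Theorem 4.1.

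\smallskip\noindent
{\bf 2.} {\em The Grincevi\v cius--Grey case.} Assume $A,B\ge0$, $\E[A^2]<1$, $\E[A^{2+\vep}]<\infty$ for some $\vep>0$, and that $B$ satisfies \eqref{eq:rv}. Then $\P(X>x)\sim\P(B>x)/(1-\E[A^2])$; see \citet{grey}.

\begin{corollary}\label{cor:sre}
Relation \eqref{eq:sreclt} holds in both cases. In the Kesten--Goldie case it reads
\begin{equation}\label{eq:kg}
\frac{S_n-n\,\E[X]}{\sqrt{n\log n}}\std N\Big(0,\,c_\infty\,\frac{1+\E[A]}{1-\E[A]}\Big)\,.
\end{equation}
\end{corollary}
\begin{remark}
In both cases \citet{mm} also assume strong mixing with geometric rate. In case 1 they require moments of $A$ and $B$ of some order larger than $2$. In case 2 they require independence of $A$ and $B$, $\E[A^4]<\infty$, Kesten--Goldie conditions on $A$ with an index larger than $2$, and a restriction on the block length. Corollary~\ref{cor:sre} needs none of these additional conditions.
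\end{remark}
\begin{remark}\label{rem:const}
In Proposition 3.9 of \citet{mm} the variance in \eqref{eq:sreclt} is multiplied by $1/(2\,m_2)$. This factor has to be deleted; with it the statement is false, as the appendix shows. Formula \eqref{eq:kg} agrees with the one-dimensional case of part (3) of the first main theorem in \citet{bdg}.
\end{remark}
\begin{proof}[Proof of Corollary~\ref{cor:sre}]
We have $\E[A]\le(\E[A^2])^{1/2}\le1$. In case 1 the first inequality is strict because $A$ is not constant, and in case 2 the second one is. In both cases $\E[|B|]<\infty$, and the quoted tail relations give \eqref{eq:rv}. Thus Proposition~\ref{prop:sre} applies. In case 1 we have $H(x)\sim2\,c_\infty\log x$, so $a_n=\sqrt{c_\infty\,n\log n}$ satisfies \eqref{eq:an}.
\end{proof}

\appendix
\section{A second check of the variance in the Kesten--Goldie case}
The following upper bound does not use Theorem~\ref{thm:main}, and it is not needed for the results above. In the Kesten--Goldie case put $W_t=(-1)\vee((X_t/a_n)\wedge1)$. By \eqref{eq:iterate}, $\E[W_h\mid X_0]=g_h(X_0)$ for $h\ge0$, where $|g_h(x)-g_h(0)|\le\rho^h\,|x|/a_n$ and $\rho=\E[A]$. By Lemma~\ref{lem:f} and since $n/a_n^2\to0$, uniformly in $h$,
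\[
|\cov(W_0,W_h)|\le\rho^h\,\Big(\E\big[(X/a_n)^2\wedge|X/a_n|\big]+\big(\E[|X|]/a_n\big)^2\Big)=\rho^h\,\frac{1+o(1)}n\,.
\]
Hence $\limsup_n\var(W_1+\cdots+W_n)\le(1+\rho)/(1-\rho)$. The same lemma gives $n\,\E[|X_0/a_n-W_0|]\to0$. By Fatou's lemma, every weak limit of $(S_n-n\,\E[X])/a_n$ has second moment at most $(1+\rho)/(1-\rho)$.

Now let $B=1$ and let $A$ be uniform on $(0,\sqrt3)$. The Kesten--Goldie conditions hold, and $A$ and $B$ are bounded. The chain lives on $[1,\infty)$ and satisfies $\E[X_1\mid X_0]=\rho\,X_0+1$. From every point of $[1,M]$ its transition law dominates $M^{-1}$ times the uniform law on $(1,1+\sqrt3)$. These drift and minorization conditions imply geometric ergodicity, hence strong mixing with geometric rate. Thus all assumptions of Proposition 3.9 in \citet{mm} are met. But $2\,m_2=\log3-2/3<1$, so the variance stated there exceeds the bound just proved.

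\end{document}
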